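\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{preview}[1]
 {\par\medskip\noindent\textbf{Theorem \ref{#1}.}\ \itshape}{\par\medskip}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\card}[1]{\#\left(#1\right)}
\newcommand{\wt}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{Counting Value Sets of Dense Polynomials: Hardness and Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a polynomial of degree $d$ over $\F_{p^m}$. Cheng, Hill and Wan proved that counting the values of $f$ is \#P-hard when $f$ is sparse and $p=2$, and gave an algorithm with running time $(pmd)^{O(d)}$. They asked whether there is a polynomial-time algorithm for dense polynomials, and whether the problem is hard for sparse polynomials over prime-order fields. We prove that it is \#P-complete for dense polynomials, both in every fixed characteristic (under deterministic reductions) and over prime-order fields (under zero-error randomized reductions). We also give a deterministic algorithm with running time $2^{O(d\log d)}(pm)^{O(1)}$. Under the randomized Exponential Time Hypothesis, the factor $2^{O(d\log d)}$ cannot be replaced by $2^{d^{1-\varepsilon}}$, for any $\varepsilon>0$ and any fixed $p$.
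\end{abstract}

\section{Introduction}

Let $q=p^m$ with $p$ prime, and let $f\in\F_q[x]$ have degree $d>0$. The \emph{value set} of $f$ is $V_f=f(\F_q)$. We study the cost of computing its cardinality $\card{V_f}$ from the $d+1$ coefficients of $f$.

Several neighbouring problems are easy. An element $y$ lies in $V_f$ exactly when $\gcd(f-y,x^q-x)\ne1$, so membership can be tested in polynomial time and the counting problem is in \#P. Since $\card{V_f}\ge q/d$, random sampling gives good approximations. Whether $\card{V_f}=q$ can be decided in zero-error polynomial time, by Ma and von zur Gathen \cite{MG}, and even deterministically, by work of Lenstra and of Kayal \cite{Kayal}.

The complexity of exact counting was raised in \cite{MG}. The closest earlier work is that of Cheng, Hill and Wan \cite{CHW}; see also Hill's thesis \cite{Hill}. They compute $\card{V_f}$ in time $(pmd)^{O(d)}$. They prove \#P-hardness for sparse polynomials in characteristic $2$, and for straight-line programs over prime-order fields under randomized reductions. There are related hardness results for counting points on sparse curves \cite{GKS}, for counting roots of sparse polynomials \cite{Mil}, and for detecting such roots in prime-order fields \cite{BCR}. All these reductions use polynomials of very large degree. For dense polynomials the root problems are easy, and we know of no earlier hardness result for value sets. Cheng, Hill and Wan single out the existence of a $(d\log q)^{O(1)}$ algorithm as the most important open problem on the subject. They also ask for hardness in the dense model, and in the sparse model over prime-order fields.

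\subsection{Our results}

We answer these three questions. The first result removes both the sparse encoding and the restriction $p=2$ from the main hardness theorem of \cite{CHW}.

\begin{preview}{thm:fixed}
For every fixed prime $p$, counting the value set of a dense polynomial over $\F_{p^m}$ is \#P-complete under deterministic polynomial-time Turing reductions.
\end{preview}

Thus no $(d\log q)^{O(1)}$ algorithm exists unless $\mathrm{FP}=\#\mathrm{P}$. The hard polynomials have a simple shape: they are powers $h^k$, where $h$ is an additive polynomial of bounded degree plus a constant.

\begin{preview}{thm:prime}
Counting the value set of a dense polynomial over a prime-order field is \#P-complete under zero-error randomized polynomial-time reductions that make one query.
\end{preview}

A dense polynomial is also a sparse one, so this settles the sparse case over prime-order fields. The next two results show that, in fixed characteristic and under a standard hypothesis, the best possible dependence on the degree is $2^{d^{1\pm o(1)}}$.

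\begin{preview}{thm:eth}
Assume the randomized Exponential Time Hypothesis. For every prime $p$ and every $0<\varepsilon<1$, no randomized algorithm counts value sets over $\F_{p^m}$ in time $2^{O((d+m)^{1-\varepsilon})}$. In particular, none does so in time $2^{d^{1-\varepsilon}}m^{O(1)}$.
\end{preview}

\begin{preview}{thm:alg}
There is a deterministic algorithm that computes $\card{V_f}$ in $d^{O(d)}(pm)^{O(1)}$ bit operations.
\end{preview}

In contrast with \cite{CHW}, the exponents of $p$ and $m$ do not grow with $d$.

The hardness proofs share one idea. If $k\mid q-1$, then counting the values of $h^k$ amounts to counting the union of the sets $\zeta V_h$ with $\zeta^k=1$. These sets can be made to depend on one another in a prescribed way. The dependencies form a linear code with a cyclic symmetry, and the size of the union is governed by a weight enumerator of that code. In fixed characteristic we create the dependencies with traces. Over a prime-order field we create them with the discriminants of a composition of seven polynomials.

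Several tools come from elsewhere. The study of value sets through Galois groups goes back to Birch and Swinnerton-Dyer \cite{BS} and Cohen \cite{Cohen}, and wreath products appear as Galois groups of compositions in Odoni \cite{Odoni}. Reading many coefficients from one evaluation is a device of Valiant \cite{Valiant}. Weight enumerators of general codes are known to be hard \cite{Vyalyi}, and hardness in the presence of cyclic symmetry was shown for circulant graphs in \cite{CGV}. Lemma~\ref{lem:marker} adapts two known constructions of double circulant codes, one from Sidon sets \cite{BTS,Cal} and one by counting \cite{CPW}. Lemma~\ref{lem:tensor} is a variant of gap amplification by tensor products \cite{DMS,AK}.

\section{Background}

\subsection{Inputs and hypotheses}

A field $\F_{p^m}$ is given by an irreducible polynomial over $\F_p$. Boolean circuits have binary AND gates and NOT gates, and their size is the number of inputs and gates. Counting the satisfying assignments of a circuit is \#P-complete.

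The randomized Exponential Time Hypothesis (rETH) says that, for some $\delta>0$, no bounded-error algorithm decides 3SAT on $\nu$ variables in time $O(2^{\delta\nu})$. By \cite{CIKP}, it implies the same statement for formulas promised to have at most one satisfying assignment. By the sparsification lemma \cite{IPZ}, for each $\eta>0$ a 3CNF formula can be rewritten in time $2^{\eta\nu}\nu^{O(1)}$ as a disjunction of at most $2^{\eta\nu}$ formulas on the same variables, each with $O_\eta(\nu)$ clauses. Each of them inherits the promise. This gives the form that we use.

\begin{proposition}\label{prop:eth}
Under rETH, no randomized algorithm decides in time $2^{o(\nu)}$ the satisfiability of circuits of size $\nu$ that have at most one satisfying assignment.
\end{proposition}

\subsection{Codes with a cyclic symmetry}

Fix a finite field $F=\F_Q$ and $\gamma\in F^*$, and put $R_N=F[T]/(T^N-\gamma)$. A \emph{monomial} is an element $aT^i$ with $a\in F^*$. A \emph{word} of length $N$ is a tuple $e=(e_1,\dots,e_c)\in R_N^c$, whose entries we call \emph{tracks}. Write $e_j=\sum_{0\le i<N}e_{j,i}T^i$. The \emph{support} of $e$ is the set of positions $i\in\Z/N$ at which some $e_{j,i}$ is nonzero, and the \emph{weight} $\wt e$ is its size. The support of a set $U$ of words is the union of their supports, and $\wt U$ denotes its size. Multiplication by a monomial translates supports. A \emph{code} is an $R_N$-submodule of $R_N^c$.

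If $\gcd(N,M)=1$, the elements $T^M$ and $T^N$ identify $R_{NM}$ with $R_N\otimes_FR_M$. Monomials correspond to products of monomials, and positions correspond to pairs in $\Z/N\times\Z/M$.

We work in two settings. In the \emph{binary setting}, $F=\F_2$ and $\gamma=1$. In the \emph{field setting}, $Q\ge16$, the element $\gamma$ generates $F^*$, and every length is a product of odd primes dividing $Q-1$. Then $T^N-\gamma$ is irreducible \cite[Theorem 3.75]{LN}. So $R_N$ is a field, and its monomials form the cyclic group $\langle T\rangle$ of order $N(Q-1)$. For any prime $p$, a suitable power $Q$ of $p$ makes $Q-1$ divisible by any prescribed number of distinct odd primes.

\subsection{The Chebotarev theorem}

We need the following standard estimate, and include its short proof to fix the constants.

\begin{proposition}\label{prop:cheb}
Let $\Omega/\F_p(y)$ be a Galois extension with constant field $\F_p$, whose group $\mathcal H$ has order prime to $p$. Suppose it is unramified outside a set $B\ni\infty$ of at most $d$ geometric points. Let $\mathcal D\subseteq\mathcal H$ be a union of conjugacy classes. Then the number of $a\in\F_p\setminus B$ with Frobenius class in $\mathcal D$ differs from $p|\mathcal D|/|\mathcal H|$ by at most $d|\mathcal H|\sqrt p+d+1$.
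\end{proposition}

\begin{proof}
By the Riemann--Hurwitz formula, twice the genus of the curve of $\Omega$ is at most $d|\mathcal H|$. For $\sigma\in\mathcal H$, let $N_\sigma$ count the geometric points $P$ of this curve with $\mathrm{Frob}(P)=\sigma P$. This is the number of rational points of a twist, so Weil's bound gives $|N_\sigma-p-1|\le d|\mathcal H|\sqrt p$. Consider $|\mathcal H|^{-1}\sum_{\sigma\in\mathcal D}N_\sigma$. The fibre over a rational point outside $B$ contributes $1$ if its Frobenius class lies in $\mathcal D$, and $0$ otherwise. The fibre over a rational point of $B$ contributes between $0$ and $1$.
\end{proof}

\section{Hardness of counting light codewords}

\subsection{Cell systems}

A \emph{cell system} has cells $0,\dots,n-1$ and a set of \emph{links} $(i,\alpha,i',\beta)$, where $i,i'$ are cells and $\alpha,\beta\in\{1,2,3\}$. A \emph{solution} is a map $\phi$ from the cells to $\{1,2,3\}$ such that $\phi(i)=\alpha\Leftrightarrow\phi(i')=\beta$ for every link. The \emph{type} of the link is $(\alpha,\beta,i-i')$.

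\begin{lemma}\label{lem:cells}
From a circuit of size $\nu\geq2$ with $A$ satisfying assignments, one can construct in polynomial time a cell system with $A$ solutions, $O(\nu\log\nu)$ cells and $O(\log\nu)$ types of links.
\end{lemma}

\begin{proof}
Write $[a,b,c]$ for the Boolean constraint $a+b+c=1$, allowing repeated variables. The constraint $[o,o,o']$ forces $o=0$ and $o'=1$. Then $[a,b,o]$ expresses $b=\neg a$, and we use it to give every wire $a$ a complement $\bar a$. The three constraints $[c,u,\bar a]$, $[c,v,\bar b]$, $[u,v,u']$ express $c=a\wedge b$ and determine $u,v,u'$. Finally $[a,o,o]$ makes the output $a$ true. We obtain $O(\nu)$ constraints with $A$ solutions.

Use one cell for each constraint, with $\phi(i)$ recording which entry is true. Arrange the occurrences $(i,\alpha)$ of each variable in a cycle, and link each to the next. Pad the number of cells to a power $2^s\ge2$, using cells whose value is forced to be $1$ by a link $(i,2,i,3)$. Call these cells row $0$.

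It remains to reduce the number of types. For each of the nine pairs $(\alpha,\beta)$, the links $(i,\alpha,i',\beta)$ define a partial injection $i'\mapsto i$. Extend it to a permutation of $\{0,\dots,2^s-1\}$. By the Bene\v s network construction \cite{Waksman}, this permutation can be written in polynomial time as $\pi_{2s-1}\cdots\pi_1$, where each factor moves every point by $0$ or by plus or minus a power of $2$. Append $2s-1$ rows of $2^s$ cells. Using three links, force the cell in column $\pi_j(i)$ of the $j$th new row to equal the cell in column $i$ of the preceding row (row $0$ if $j=1$). The last row then holds a copy of cell $i'$ in column $i$. Replace the link $(i,\alpha,i',\beta)$ by the corresponding link to that copy. The number of solutions is unchanged. If the cells are numbered row by row, only $O(s)$ differences occur.
\end{proof}

\subsection{The code of a cell system}\label{sec:code}

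This subsection applies in both settings. Take a cell system with $n$ cells and $A$ solutions, and list its types as $(\alpha_j,\beta_j,\delta_j)$ for $1\le j\le H$. Put $L=H+1$, and choose coprime lengths $N_0>14L$ and $N'\ge n$. Let $N=N_0N'$, and write $R_N=R_{N_0}\otimes R_{N'}$ with variables $X$ and $Y$. The monomial $X^aY^i$ has position $(a,i)$, and we call $a$ its \emph{layer}. For $z=(z_1,z_2,z_3)\in R_N^3$ put
\[
 \kappa(z)=\sum_{j=1}^H X^j\bigl(z_{\alpha_j}-Y^{\delta_j}z_{\beta_j}\bigr).
\]
A link $(i,\alpha,i',\beta)$ of the $j$th type has the \emph{test position} $(j,i)$. Consider the positions $(j,i)$ with $1\le j\le H$ such that $i$ or $i-\delta_j$ is congruent modulo $N'$ to a cell. Let the \emph{mask} $\eta\in R_N$ have coefficient $1$ at those that are not test positions, and $0$ everywhere else. Then $\wt\eta\le2nH$.

Let $g$ be a nonzero word of length $N'$, placed in layer $0$, and let $(s_1,s_2,s_3)=(4L,5L,7L)$. Define $\C$ to be the code of all words
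\begin{equation}\label{eq:code}
 \bigl(X^{s_1}z_1,\ X^{s_2}z_2,\ X^{s_3}z_3,\ \kappa(z),\ t\eta,\ tg\bigr),
 \qquad z_1+z_2+z_3=t\sum_{i=0}^{n-1}Y^i,
\end{equation}
with $t,z_1,z_2,z_3\in R_N$. In the binary setting we always take $g=(1)$, so in both settings the word determines $t$. Let $\C_0$ be the subcode where $t=0$, and put $w=\wt g+\wt\eta+n$.

\begin{proposition}\label{prop:core}
Every word of $\C$ with $t=1$ has weight at least $w$. Exactly $A$ of them have weight $w$, and these have distinct supports.
\end{proposition}

\begin{proof}
The support of such a word contains $B=\supp g\cup\supp\eta$, which lies in layers $0,\dots,H$. For each cell $i$, some $z_\alpha$ is nonzero at $(0,i)$, so the support contains some $(s_\alpha,i)$. This gives the lower bound. If the weight is $w$, then the support is
\begin{equation}\label{eq:supp}
 B\cup\{(s_{\phi(i)},i):0\le i<n\}
\end{equation}
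for some map $\phi$. It therefore lies in the layers $\Lambda=\{0,\dots,H,s_1,s_2,s_3\}$.

Suppose that some $z_\alpha$ is nonzero in a layer $a\ne0$. Since $z_1+z_2+z_3$ vanishes in that layer, a second $z_\beta$ is nonzero there. Then $a+s_\alpha$ and $a+s_\beta$ lie in $\Lambda$, giving a second representation of $s_\alpha-s_\beta$ as a difference of elements of $\Lambda$ modulo $N_0$. As $N_0>14L$, it is also a representation over $\Z$. But differences within $\{0,\dots,H\}$ have absolute value less than $L$, differences between this set and the $s_\alpha$ have absolute value more than $3L$, and each of $\pm L,\pm2L,\pm3L$ occurs only once among the $s_\alpha$. This is a contradiction.

So $z$ lies in layer $0$, and \eqref{eq:supp} forces $z_\alpha=\sum_{\phi(i)=\alpha}Y^i$. For such a $z$, the coefficient of $\kappa(z)$ at the test position of $(i,\alpha,i',\beta)$ vanishes exactly when $\phi$ satisfies that link. All other nonzero coefficients of $\kappa(z)$ lie in $\supp\eta$. Hence the weight is $w$ exactly when $\phi$ is a solution, and \eqref{eq:supp} determines $\phi$.
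\end{proof}

\subsection{Markers}

We now work in the field setting, and choose $g$ so that $t$ must be a monomial in every light word outside $\C_0$. Call a nonzero word $g$ of length $M$ a \emph{marker with gap $\Gamma\ge1$} if $\wt{tg}\ge\wt g+\Gamma$ for every nonzero $t\in R_M$ that is not a monomial.

\begin{lemma}\label{lem:marker}
Let $M$ be a power of an odd prime $\ell\mid Q-1$. A marker in $R_M^3$ with gap $1$ can be constructed
\begin{enumerate}
\item[(a)] in time $M^{O(1)}$, with any given weight $v\ge3$ such that $2v^3<M$;
\item[(b)] in time $Q^{O(M)}$, with weight greater than $M/(4\ell)$, if $M\ge8\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extend $\{0,1\}$ greedily to a set $J\subseteq\Z/M$ of size $v$ whose nonzero differences are distinct. This is possible because a set of size $j$ excludes at most $j^3+j^2$ elements. Put $g_1=\sum_{i\in J}T^i$ and $g=(g_1,1,T)$, which has weight $v$. Two distinct translates of $J$ share at most one point. So if $2\le\wt t\le v-1$, then $\wt{tg_1}\ge\wt t(v-\wt t+1)\ge2v-2>v$. If $\wt t\ge v$, then $\wt{(t,tT)}\ge\min(\wt t+1,M)>v$.

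(b) Let $M'=M/\ell$, and let $R'=F[T^\ell]$, a field with $Q^{M'}$ elements. At most $2^{M'}Q^{M'/2}<Q^{M'}$ pairs in $R'^2$ have weight at most $M'/4$. Hence, for some $a\in R'$, all nonzero words in $R'\cdot(1,a)$ have weight greater than $M'/4\ge2$. By exhaustive search, find such an $a$ and a nonzero word $(g_1,g_2)$ of least weight $v$ on this line. Put $g=(g_1,g_2,T)$, which has weight $v+1$. Write $t=\sum_{0\le b<\ell}T^bt_b$ with $t_b\in R'$. If two of the $t_b$ are nonzero, the first two tracks give $\wt{tg}\ge2v>v+1$. If just one is nonzero, then the third track occupies a different residue class modulo $\ell$ from the first two, so $\wt{tg}\ge v+\wt t$.
\end{proof}

Say that a pair of codes $\C_0\subseteq\C$ of length $N$ has \emph{parameters} $(w,\Gamma,A)$, with $\Gamma\ge1$, if the following holds. Among the $F$-subspaces $U\subseteq\C$ not contained in $\C_0$, exactly $AN$ satisfy $\wt U<w+\Gamma$, and each of these is a line with $\wt U=w$. We call these lines \emph{light}.

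\begin{lemma}\label{lem:tensor}
Let $\C_0\subseteq\C$ have length $N$ and parameters $(w,\Gamma,A)$. Let $g$ be a marker of weight $v$ and length $M$ prime to $N$. Map $e\in\C\otimes R_M$ to the word $e*g=(e_jg_{j'})_{j,j'}$ of length $NM$. Then the images of $\C_0\otimes R_M\subseteq\C\otimes R_M$ have parameters $(wv,\min(w,\Gamma v),A)$.
\end{lemma}

\begin{proof}
The map is injective. Let $U\subseteq\C\otimes R_M$ be a subspace not contained in $\C_0\otimes R_M$. Let $U'\subseteq\C$ be the smallest subspace with $U\subseteq U'\otimes R_M$; it is not contained in $\C_0$. For each $i\in\supp U'$, some track of some word of $U$ has a nonzero coefficient $t\in R_M$ at $i$, and $\wt{tg}\ge v$. Thus $\wt{U*g}\ge v\wt{U'}$, which is at least $wv+\Gamma v$ unless $U'$ is a light line.

If $U'$ is a light line, then $U=U'\otimes U''$ for a subspace $U''\subseteq R_M$, and $\wt{U*g}=w\wt{U''g}$. This equals $wv$ if $U''$ is one of the $M$ lines spanned by monomials. Any other $U''$ contains a nonzero element that is not a monomial, and then $\wt{U*g}\ge wv+w$.
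\end{proof}

\begin{corollary}\label{cor:product}
Given markers of pairwise coprime lengths and weights $v_1,\dots,v_D$, their product under $*$ is a marker with weight $W=v_1\cdots v_D$ and gap $W/\max_jv_j$.
\end{corollary}

\begin{proof}
The zero code and the code generated by the first marker form a pair with parameters $(v_1,1,1)$. By Lemma~\ref{lem:tensor} and induction, the corresponding pair for the product has parameters $(W,W/\max_jv_j,1)$. The monomial multiples of the product account for all its light lines.
\end{proof}

\begin{proposition}\label{prop:pair}
Suppose that the word $g$ in \eqref{eq:code} is a marker whose weight and gap both exceed $n(2H+1)$. Then $\C_0\subseteq\C$ has parameters $(w,1,A)$.
\end{proposition}

\begin{proof}
Suppose that $t\in R_N$ is nonzero and not a monomial. Either $t$ meets two layers, or it is a power of $X$ times a non-monomial of $R_{N'}$. In both cases $\wt{tg}>\wt g+n(2H+1)\ge w$.

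Now let $U\subseteq\C$ be a subspace not contained in $\C_0$, with $\wt U\le w$. The values of $t$ on $U$ are monomials or zero, so they form one of the $N$ monomial lines. After multiplying by a monomial we may assume that this line is $F$. By Proposition~\ref{prop:core}, each word of $U$ with $t=1$ has weight $w$, and hence has the same support as $U$. So there is only one such word, and $U$ is the line that it spans. Each of the $N$ monomial lines therefore gives exactly $A$ light lines.
\end{proof}

\section{Complexity of counting value sets}

\subsection{Fields of fixed characteristic}

We remain in the field setting. In the next two statements, $F$ and the number $c$ of tracks are fixed.

\begin{proposition}\label{prop:enum}
Given generators of a code $\C\subseteq R_N^c$, one can construct in time $N^{O(1)}$ an extension $\F_q$ of $F$ of degree $O(N)$, and a polynomial $h\in\F_q[x]$ of degree at most $Q^{c+1}$, such that
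\begin{equation}\label{eq:enum}
 1-\frac{k\,\card{V_{h^k}}}{q}=\sum_{e\in\C}(1-\lambda)^{N-\wt e}(-\lambda)^{\wt e},
\end{equation}
where $k=N(Q-1)$ and $\lambda=(Q-1)/Q^{c+1}$.
\end{proposition}

\begin{proof}
Fix a power $M>c$ of an odd prime dividing $Q-1$. Take $\F_q=R_{NM}$, an extension of $R_N$ of degree $M$. Below, $T$ is the generator of $R_N$, and $\Tr$ is the trace from $\F_q$ to $F$. By linear algebra over $R_N$, find $a_1,\dots,a_c\in\F_q$ such that
\[
 \C=\Bigl\{e\in R_N^c:\sum_{j=1}^c e_ja_j=0\Bigr\},
\]
and find $a_0$ outside their $R_N$-span. Put
\[
 S=\{y\in\F_q:\Tr(a_0y)=1,\ \Tr(a_1y)=\dots=\Tr(a_cy)=0\}.
\]
This is a nonempty affine $F$-subspace of codimension at most $c+1$, and $0\notin S$.

The hyperplane $\Tr(ax)=0$ is the value set of $a^{-1}(x^Q-x)$. Suppose that an $F$-linear polynomial $P$ has value set $U$, and let $U'$ be a hyperplane of $U$. Then $P^{-1}(U')$ is a hyperplane $\Tr(ax)=0$ of $\F_q$, so $P(a^{-1}(x^Q-x))$ has value set $U'$. Repeating this at most $c+1$ times and adding a constant, we obtain $h$ with $V_h=S$.

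The $k$th power map on $\F_q^*$ has kernel $\langle T\rangle$. So the left side of \eqref{eq:enum} is the proportion of $y\in\F_q$ such that $T^iy\notin F^*S$ for all $0\le i<N$. Define $\omega:F^{c+1}\to\{0,1\}$ to vanish exactly at the vectors $(u_0,0,\dots,0)$ with $u_0\ne0$. The proportion is the average over $y$ of
\[
 \prod_{i=0}^{N-1}\omega\bigl(\Tr(a_0T^iy),\dots,\Tr(a_cT^iy)\bigr).
\]
Expand each factor in the additive characters of $F^{c+1}$. The terms of the product are indexed by $(e_0,\dots,e_c)\in R_N^{c+1}$. Such a term survives the averaging exactly when $\sum_{j=0}^ce_ja_j=0$, that is, when $e_0=0$ and $(e_1,\dots,e_c)\in\C$. The Fourier coefficient of $\omega$ at $(0,u)$ is $1-\lambda$ if $u=0$, and $-\lambda$ otherwise. This proves \eqref{eq:enum}.
\end{proof}

\begin{corollary}\label{cor:mod}
Suppose that $\C_0\subseteq\C\subseteq R_N^c$ has parameters $(w,\Gamma,A)$, where $w$ and $\Gamma$ are known and at most $N$. Then $A\bmod(Q-1)^\Gamma$ can be computed in time $N^{O(1)}$ from the value set cardinalities of two polynomials with $d,m=O(N)$.
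\end{corollary}

\begin{proof}
Put $x=-\lambda/(1-\lambda)=-(Q-1)/(Q^{c+1}-Q+1)$. Applying \eqref{eq:enum} to both codes gives the rational number $\sum_{e\in\C\setminus\C_0}x^{\wt e}$. The group $\langle T\rangle$ of order $k$ acts freely on $\C\setminus\C_0$ and preserves weights. There are $Ak$ words of weight $w$ in this set, and all others have weight at least $w+\Gamma$. Hence
\[
 \frac1{kx^w}\sum_{e\in\C\setminus\C_0}x^{\wt e}\in A+x^\Gamma\Z[x].
\]
The denominator of $x$ is prime to $Q-1$, so we can reduce modulo $(Q-1)^\Gamma$.
\end{proof}

\begin{theorem}\label{thm:fixed}
For every fixed prime $p$, counting the value set of a dense polynomial over $\F_{p^m}$ is \#P-complete under deterministic polynomial-time Turing reductions.
\end{theorem}

\begin{proof}
Fix a power $Q$ of $p$ such that four distinct odd primes $\ell_0,\dots,\ell_3$ divide $Q-1$. Given a circuit with $A$ satisfying assignments, form the cell system of Lemma~\ref{lem:cells}, and put $v=n(2H+1)+1$. Lemma~\ref{lem:marker}(a) gives three markers of weight $v$, whose lengths are powers of $\ell_1,\ell_2,\ell_3$ of size $O(v^3)$. By Corollary~\ref{cor:product}, the product $g$ of the first two has weight $v^2$ and gap $v$.

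Use this $g$ in \eqref{eq:code}, with $N_0$ the least power of $\ell_0$ exceeding $14L$. By Proposition~\ref{prop:pair}, we obtain a pair with parameters $(w,1,A)$, where $w\ge v$. Lemma~\ref{lem:tensor} and the third marker turn it into a pair with parameters $(wv,v,A)$. This pair has $42$ tracks and polynomial length. Since $A\le3^n<(Q-1)^v$, Corollary~\ref{cor:mod} recovers $A$.
\end{proof}

\begin{theorem}\label{thm:eth}
Assume rETH. For every prime $p$ and every $0<\varepsilon<1$, no randomized algorithm counts value sets over $\F_{p^m}$ in time $2^{O((d+m)^{1-\varepsilon})}$.
\end{theorem}

\begin{proof}
Fix an integer $D>\max(2,1/\varepsilon)$, and a power $Q$ of $p$ such that distinct odd primes $\ell_0,\dots,\ell_D$ divide $Q-1$. Take a circuit of size $\nu$ with $A\le1$ satisfying assignments, and form its cell system. Let $M_0$ be the least integer with $M_0^{D-1}\ge n(2H+1)$. Then $2\le M_0\le\nu^{1/(D-1)+o(1)}$.

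For $1\le j\le D$, apply Lemma~\ref{lem:marker}(b) to the least power of $\ell_j$ that is at least $4\ell_jM_0$. This takes time $2^{O(M_0)}=2^{o(\nu)}$ and gives a marker of weight greater than $M_0$. The product $g$ of these markers has length $N'$ with $n\le N'=O(M_0^D)$. Its weight and gap exceed $M_0^{D-1}$.

Choose $N_0$ as in the previous proof. Proposition~\ref{prop:pair} gives a pair with parameters $(w,1,A)$, with $5+3^D$ tracks and length $N=O(HM_0^D)\le\nu^{D/(D-1)+o(1)}$. By Corollary~\ref{cor:mod}, two queries with $d+m=O(N)$ determine $A\bmod(Q-1)$, and hence $A$. Since $(1-\varepsilon)D/(D-1)<1$, an algorithm with the stated running time would answer them in time $2^{o(\nu)}$. This contradicts Proposition~\ref{prop:eth}.
\end{proof}

\subsection{Fields of prime order}

Traces are of no use over $\F_p$, and we replace them by signs of permutations. We work in the binary setting, with words $e\in R_k^6$. The \emph{level} of a position $i$ is the largest $l$ with $e_{l,i}\ne0$, or $0$ if there is none. The \emph{profile} of $e$ is $\mathbf w=(w_1,\dots,w_6)$, where $w_l$ is the number of positions of level $l$.

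\begin{proposition}\label{prop:profile}
Let $k$ exceed a suitable absolute constant, and let $\C\subseteq R_k^6$ be the solution set of three given $R_k$-linear equations. In expected time $k^{O(1)}$ one can construct a prime $p$ and a dense polynomial $f\in\F_p[x]$ with the following property. From $\card{V_f}$ one can compute, in time $k^{O(1)}$, the number $C_{\mathbf w}$ of words of $\C$ with each profile $\mathbf w$.
\end{proposition}

\begin{proof}
Put $r=(2k+1)^2$, and choose a prime $r_0$ with $6r\le r_0\le12r$. Consider the rooted tree of depth $7$ in which the root has $r_0$ children and every other inner vertex has $r$ children. For $l\ge1$ it has $n_l=r_0r^{l-1}$ vertices of depth $l$. Let $G$ be its automorphism group, and put $d=kn_7$. Note that $\log|G|=k^{O(1)}$.

Choose a prime $p\equiv1\pmod{r-1}$ with $P_0<p\le2P_0$, where $P_0=16d^2|G|^{4k}$. As $r-1\le\log P_0$, the Siegel--Walfisz theorem shows that a proportion $\gg1/\log P_0$ of the candidates are prime. So random trials and the primality test of \cite{AKS} find $p$ in expected polynomial time. Random trials also find an element of order $r-1$ in $\F_p^*$, and hence an element $\zeta$ of order $k$. The rest of the construction is deterministic. Since $p\nmid|G|$, all the covers below are tame.

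\medskip\noindent\emph{Step 1: the polynomial.}
List each of the three equations twice, as $\sum_la_{j,l}e_l=0$ for $1\le j\le6$. Choose $\omega_1,\dots,\omega_6,y_0,\dots,y_6\in\F_p^*$ in thirteen distinct cosets of $\langle\zeta\rangle$, and put
\[
 D_l(y)=\prod_{j=1}^6\ \prod_{i\in\supp a_{j,l}}(y-\zeta^{-i}\omega_j)\qquad(1\le l\le6).
\]
The degree of $D_l$ is even and at most $6k\le r-3$.

For $1\le l\le6$, let $h_l=x^r-rx+u_l$, with $u_l\in\F_p$ to be chosen. Its critical points are the $(r-1)$th roots of unity $\omega$, and they are simple. Its critical values $u_l+(1-r)\omega$ form a set $B_l\subset\F_p$ of size $r-1$. Put $\Xi_1=B_1$ and $\Xi_l=(h_1\circ\dots\circ h_{l-1})(B_l)$. Choose $u_1,\dots,u_6$ in turn so that the $\Xi_l$ have size $r-1$ and are disjoint. Each forbidden coincidence is a polynomial equation in $u_l$ of degree at most $r^5$, and it is nontrivial because $p>r^5$. So $k^{O(1)}$ trials suffice.

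Next we construct a monic polynomial $h_0$ of degree $r_0$ with two properties.
\begin{enumerate}
\item[(i)] On $\Xi_l$, it takes each root of $D_l$ once, the value $y_l$ twice, and the value $0$ at the remaining points, whose number is even.
\item[(ii)] The polynomial $h_0-y_0$ has one double root and otherwise simple roots. For every other $y\in\bigcup_{l=0}^6\langle\zeta\rangle y_l$, the polynomial $h_0-y$ is squarefree.
\end{enumerate}
Choose a monic $Z$ of degree $r_0-1$ that splits over $\F_p$, with one double root $\xi_0$ and otherwise simple roots, the simple roots including all the $\Xi_l$. By interpolation, find $I$ of degree less than $r_0-1$ that satisfies (i), vanishes at the other simple roots of $Z$, and is congruent to $y_0$ modulo $(x-\xi_0)^2$. Put $h_0=I+(x+s)Z$, so that (i) holds for every $s$.

For $y$ as in (ii), write $h_0-y=E\cdot(P_1+sP_2)$, where $E=\gcd(I-y,Z)$ and $P_2=Z/E$. Then $P_1$ and $P_2$ are monic and coprime, and $\deg P_1=\deg P_2+1$. The factor $E$ equals $(x-\xi_0)^2$ if $y=y_0$, and is squarefree otherwise. A multiple root of $P_1+sP_2$ is a root of the monic polynomial $P_1'P_2-P_1P_2'$. Moreover, any given point is a root of $P_1+sP_2$ for at most one $s$. So for all but $3r_0$ values of $s$, the polynomial $P_1+sP_2$ is squarefree and prime to $E$. Thus (ii) is achieved after at most $21kr_0+1$ trials.

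Put $h_{\le l}=h_0\circ\dots\circ h_l$, $h=h_{\le6}$ and $f=h^k$, so that $\deg f=d$. The critical values of $h_{\le l}$ are those of $h_0$, together with $h_0(\Xi_1\cup\dots\cup\Xi_l)$.

\medskip\noindent\emph{Step 2: the Galois group of $h(x)-y$.}
Now let $y$ be an indeterminate. Take $y$ as the root of the tree, and take the roots of $h_l(x)-v$ as the children of a vertex $v$ of depth $l$. The leaves are the roots of $h(x)-y$, so its Galois group embeds in $G$. Number the children of each vertex. An element $\sigma\in G$ is then described by one permutation $\sigma_v$ for each inner vertex $v$, which records how the children of $v$ map to those of $\sigma v$. Define characters of $G$, and their common kernel, by
\[
 \epsilon_l(\sigma)=\prod_{v\text{ of depth }l}\sgn\sigma_v\quad(1\le l\le6),
 \qquad G^\circ=\bigcap_{l=1}^6\ker\epsilon_l .
\]
Then $G/G^\circ\cong\{\pm1\}^6$. The Galois group acts through $\epsilon_l$ on the product, over the vertices $v$ of depth $l$, of the Vandermonde determinants of their children. The square of that product is
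\[
 \prod_v\operatorname{disc}(h_l-v)=\prod_v\Bigl(r^r\prod_{b\in B_l}(b-v)\Bigr)
 =r^{rn_l}\prod_{\xi\in\Xi_l}\bigl(y-h_0(\xi)\bigr),
\]
where we used $r\equiv1\pmod4$. Since $r$ is a square, (i) shows that this is $D_l(y)$ times a square in $\F_p[y]$. So $\epsilon_l$ is the character of $\sqrt{D_l(y)}$.

Let $\mathcal G\subseteq G$ be the Galois group over $\overline\F_p(y)$. Let $\mathcal P$ be the normal subgroup of $\mathcal G$ generated by the inertia groups over $y_0,\dots,y_6$. No $D_l$ vanishes at these points, so $\mathcal P\subseteq G^\circ$. We claim that $\mathcal P=G^\circ$. We show by induction on $l$ that the two groups induce the same group of permutations at depth $l$.

At depth $1$, the group $\mathcal G$ is transitive of prime degree $r_0$, and by (ii) the inertia over $y_0$ acts as a transposition. So $\mathcal G$ induces $S_{r_0}$, and its normal subgroup $\mathcal P$ does too.

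Assume the claim at depth $l\le6$, and cut the tree off below depth $l+1$. It suffices to show that $\mathcal P$ contains the kernel of $\epsilon_l$ on the group $S_r^{n_l}$ of elements fixing every vertex of depth $l$. Call two such vertices \emph{distant} if their ancestors at depth $1$ differ. The point $y_l$ is not a critical value of $h_{\le l-1}$. Its fibre under $h_{\le l-1}$ contains exactly two points of $B_l$, and these have different images in $\Xi_l$. So the inertia over $y_l$ is generated by an element of $S_r^{n_l}$ that is a transposition at each of two distant vertices, and is trivial at all others. Call its $\mathcal G$-conjugates \emph{double swaps}; they lie in $\mathcal P$. By the induction hypothesis, $\mathcal G$ is transitive on distant pairs, so every distant pair carries a double swap.

The stabilizer in $\mathcal G$ of a vertex $v$ of depth $l$ acts on its children as the Galois group of $h_l(x)-v$ over $\overline\F_p(v)$. This group is $S_r$, since it is transitive and is generated by its inertia groups at finite points, which are generated by transpositions \cite[\S4.4]{Serre}. Take double swaps on $\{v,v'\}$ and $\{v,v''\}$ with $v'\ne v''$, acting at $v$ as $\tau'$ and $\tau''$. Choose a transposition $\tau$ that shares exactly one point with each of $\tau'$ and $\tau''$. Conjugation by the stabilizer of $v$ gives a third double swap that acts at $v$ as $\tau$. Its other vertex differs from $v'$ or from $v''$. So its commutator with one of the first two is a $3$-cycle at $v$ and is trivial elsewhere. Conjugating this commutator, we find that $\mathcal P$ contains $A_r^{n_l}$. Finally, the graph of distant pairs is connected, so modulo $A_r^{n_l}$ the double swaps generate all sign vectors with product $1$. This proves the claim.

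\medskip\noindent\emph{Step 3: all $k$ translates.}
Let $\Omega$ be the splitting field over $\F_p(y)$ of $\prod_{i=0}^{k-1}(h(x)-\zeta^iy)$. Its Galois group $\mathcal H$ embeds in $G^k$. By (i) and (ii), $\zeta^jy_l$ is not a critical value of $h$ when $j\not\equiv0\pmod k$. So the inertia groups over $\zeta^{-i}y_0,\dots,\zeta^{-i}y_6$ are trivial in every coordinate except the $i$th. The geometric Galois group of $\Omega$ maps onto that of $h(x)-\zeta^iy$. By Step 2, the normal closure of these inertia groups is therefore $G^\circ$ in the $i$th coordinate. So both the geometric group and $\mathcal H$ contain $(G^\circ)^k$.

The characters of $G^k/(G^\circ)^k$ are
\[
 \epsilon_e(\sigma_0,\dots,\sigma_{k-1})=\prod_{l,i}\epsilon_l(\sigma_i)^{e_{l,i}}\qquad(e\in R_k^6).
\]
On $\mathcal H$, the character $\epsilon_e$ gives the action on a square root of $\prod_{l,i}D_l(\zeta^iy)^{e_{l,i}}$. The leading coefficient of this polynomial is an even power of $\zeta$. Modulo $2$, the multiplicity of its root $\zeta^{-i}\omega_j$ is the coefficient of $T^i$ in $\sum_la_{j,l}e_l$. So the polynomial is a square exactly when $e\in\C$, whether we work over $\F_p$ or over $\overline\F_p$. It follows that $\Omega$ has constant field $\F_p$, and that
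\begin{equation}\label{eq:group}
 \mathcal H=\bigcap_{e\in\C}\ker\epsilon_e,\qquad|\mathcal H|=|G|^k/|\C|.
\end{equation}

Let $\Delta$ be the proportion of elements of $\mathcal H$ that fix no leaf in any coordinate. Let $K$ be the number of $a\in\F_p$ with $\langle\zeta\rangle a\cap V_h=\emptyset$. Then $|p-K-k\,\card{V_f}|\le k$. Let $B$ consist of $\infty$ and the points $a$ for which some $\zeta^ia$ is a critical value of $h$; then $|B|\le d$. A point $a\in\F_p\setminus B$ is counted by $K$ exactly when its Frobenius fixes no leaf in any coordinate. Proposition~\ref{prop:cheb} now gives
\[
 \Bigl|1-\frac{k\,\card{V_f}}p-\Delta\Bigr|
 \le\frac{d|G|^k\sqrt p+2d+1+k}{p}\le\frac{2d|G|^k}{\sqrt p}<\frac1{2|G|^k}.
\]
Since $|G|^k\Delta$ is an integer, $\card{V_f}$ determines $\Delta$ exactly.

\medskip\noindent\emph{Step 4: a formula for $\Delta$.}
For $u\in\{0,1\}^6$, let $\beta(u)$ be the average over $G$ of the function that equals $\prod_l\epsilon_l(\sigma)^{u_l}$ if $\sigma$ fixes no leaf, and $0$ otherwise. By \eqref{eq:group} and orthogonality,
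\[
 \Delta=\sum_{e\in\C}\ \prod_{i=0}^{k-1}\beta(e_{1,i},\dots,e_{6,i}).
\]
Let $\theta_l$ be the probability that a random automorphism of the subtree rooted at a vertex of depth $l$ fixes no leaf. Then $\theta_7=0$ and $\theta_l=\sum_{j=0}^r(\theta_{l+1}-1)^j/j!$, with $r_0$ in place of $r$ when $l=0$. At least half of all permutations have a fixed point, so $1-\theta_l\ge2^{l-7}$. At least a third have none, so $\beta_0:=\beta(0)=\theta_0\ge1/3$.

Suppose that $l$ is the largest index with $u_l=1$. If $\sigma$ moves a vertex $v$ of depth $l$, then multiplying $\sigma_v$ by a transposition changes the sign of $\prod_j\epsilon_j(\sigma)^{u_j}$ and leaves the set of fixed leaves unchanged. So these $\sigma$ cancel. For the remaining $\sigma$, all permutations $\sigma_v$ at depth less than $l$ are trivial, and the $n_l$ subtrees rooted at depth $l$ are independent. Expanding the determinant of the matrix with $\theta$ on the diagonal and $1$ elsewhere gives
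\[
 \sum_{\tau\in S_r}\sgn(\tau)\,\theta^{\mathrm{fix}(\tau)}=(\theta-1)^{r-1}(\theta+r-1).
\]
As $r$ is odd, we conclude that $\beta(u)$ equals
\[
 \beta_l=\frac1{|G_l|}\left(\frac{(1-\theta_{l+1})^{r-1}(r-1+\theta_{l+1})}{r!}\right)^{n_l}>0,
\]
where $G_l$ is the group induced by $G$ at depth $l$. The numbers $x_l=\beta_l/\beta_0$ can be computed in time $k^{O(1)}$, and
\begin{equation}\label{eq:digits}
 \Delta/\beta_0^k=\sum_{\mathbf w}C_{\mathbf w}\,x^{\mathbf w},
 \qquad x^{\mathbf w}=x_1^{w_1}\cdots x_6^{w_6}.
\end{equation}

\medskip\noindent\emph{Step 5: reading the coefficients.}
We have $\log|G_l|=O(n_l\log r)$, and hence $\log(1/x_l)\sim n_lr\log r$ as $k\to\infty$. Since $n_{l+1}=rn_l$ and $r>4k^2$, for large $k$ we get $x_1\le2^{-6k-1}$ and $x_{l+1}\le x_l^{k+1}$.

Order the at most $(k+1)^6$ profiles lexicographically, comparing $w_6$ first. The entries of a profile sum to at most $k$, so $\mathbf w'>\mathbf w$ implies $x^{\mathbf w'}\le x_1x^{\mathbf w}$. Since $|\C|\le2^{6k}$, the terms of \eqref{eq:digits} after $\mathbf w$ sum to at most $x^{\mathbf w}/2$. We can therefore find the $C_{\mathbf w}$ in increasing order: subtract the earlier terms, divide by $x^{\mathbf w}$, and take the integer part.
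\end{proof}

\begin{theorem}\label{thm:prime}
Counting the value set of a dense polynomial over a prime-order field is \#P-complete under zero-error randomized polynomial-time reductions that make one query.
\end{theorem}

\begin{proof}
Given a circuit with $A$ satisfying assignments, form its cell system. Build the code \eqref{eq:code} in the binary setting, with $g=(1)$, with $N_0$ odd, and with $N'$ a power of $2$. Choose these lengths of polynomial size, and large enough for Proposition~\ref{prop:profile} to apply with $k=N_0N'$. The code has six tracks, the last being $t$. It is defined by three equations: the relation in \eqref{eq:code}, and the definitions of the fourth and fifth tracks.

A word has $w_6=1$ exactly when $t$ is one of the $k$ monomials, and its weight is $w_1+\dots+w_6$. By Proposition~\ref{prop:core}, the sum of the $C_{\mathbf w}$ with $w_6=1$ and $w_1+\dots+w_6=w$ equals $kA$. Proposition~\ref{prop:profile} computes this sum with one query.
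\end{proof}

\section{Value sets and points on plane curves}

Let $\rho(y)$ be the number of roots of $f-y$ in $\F_q$. As observed in \cite{CHW},
\[
 \card{V_f}=\sum_{y\in\F_q}\Bigl(1-\prod_{i=1}^d\bigl(1-\rho(y)/i\bigr)\Bigr),
\]
so it suffices to compute the sums $\sum_y\rho(y)^j$ for $1\le j\le d$. That paper does so by counting points on a hypersurface in $2j-1$ variables. We use a plane curve instead. By a theorem of Lauder and Wan \cite[Theorem 1]{LW}, the zeros in $\F_q^2$ of any polynomial of total degree $\delta$ can be counted deterministically in $(pm\delta)^{O(1)}$ bit operations.

\begin{theorem}\label{thm:alg}
There is a deterministic algorithm that computes $\card{V_f}$ in $d^{O(d)}(pm)^{O(1)}$ bit operations.
\end{theorem}

\begin{proof}
The map $x\mapsto x^p$ permutes $\F_q$, so we may assume that $f'\ne0$. We may also assume that $f$ is monic and that $d\ge2$. If $q\le d^{2d+1}$, evaluate $f$ at every point.

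Otherwise fix $j\le d$. The ring $\F_q[y,X_1,\dots,X_j]/(f(X_1)-y,\dots,f(X_j)-y)$ is free of rank $d^j$ over $\F_q[y]$. For $\lambda\in\F_q$, let $\Phi(y,z)$ be the characteristic polynomial of multiplication by $\ell=X_1+\lambda X_2+\dots+\lambda^{j-1}X_j$. In the monomial basis, the entries of this matrix have degree at most $1$ in $y$. So $\Phi$ has total degree $d^j$, and it can be computed in $d^{O(d)}$ field operations.

The roots of $\Phi$ in $z$ are the values of $\ell$ at the $j$-tuples of roots of the separable polynomial $f(x)-y$. Two different tuples give the same value for at most $j-1$ choices of $\lambda$. So at most $d^{2d+1}$ trials yield a $\lambda$ for which the discriminant $E(y)$ of $\Phi$ with respect to $z$ is nonzero.

Let $a\in\F_q$ with $E(a)\ne0$. Then $\ell$ is injective on the tuples of roots of $f-a$, and it commutes with the $q$th power map. So a tuple lies in $\F_q^j$ exactly when its value lies in $\F_q$. Hence $\Phi(a,z)$ has exactly $\rho(a)^j$ roots in $\F_q$.

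It follows that $\sum_y\rho(y)^j$ equals the number of zeros of $\Phi$ in $\F_q^2$, up to a correction at each root $a\in\F_q$ of $E$. There are $d^{O(d)}$ such roots, and Berlekamp's algorithm \cite{Ber} finds them deterministically in time $d^{O(d)}(pm)^{O(1)}$. At each one, we compute $\rho(a)$ and the number of roots of $\Phi(a,z)$ by taking greatest common divisors with $x^q-x$ and $z^q-z$. Finally, we count the zeros of $\Phi$ with the algorithm of Lauder and Wan.
\end{proof}

\section{Open problems}

Our bounds leave a gap between $2^{d^{1-\varepsilon}}$ and $2^{O(d\log d)}$. Is there an algorithm with running time $2^{O(d)}(pm)^{O(1)}$? The proof of Theorem~\ref{thm:eth} obtains the count only modulo $Q-1$, and so it needs the randomized hypothesis. Does the deterministic one suffice?

Over prime-order fields, our reduction makes $d$ a large power of the size of the circuit, so it does not give the analogue of Theorem~\ref{thm:eth}. It also needs $p-1$ to have a divisor of polynomial size. Is the problem still hard when, for example, $(p-1)/2$ is prime?

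\end{document}
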